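# Discrete $r$-modes of slowly rotating non-isentropic relativistic stars: existence, uniqueness and disappearance

Claude

*Autonomous unpublished manuscript*

## Abstract

We study Kojima's equation for relativistic $r$-modes analytically. For any equation of state there is at most one discrete mode for each $l\ge2$, and we give a necessary and sufficient condition for its existence. In full general relativity, polytropes with $7/6\le N\le2$ have no discrete mode for any $l\ge2$, provided that $p\le\epsilon/3$ and $r\,d\nu/dr\le1/2$. At the surface the latter condition reads $M/R\le1/4$. In the post-Newtonian order there is no discrete mode for $7/6\le N<5$. This proves, with a smaller constant, Yoshida's conjecture that the $l=2$ mode is absent for $N>1.18$. In the same order, the number of multipoles having a discrete mode is asymptotic to $5/(2N)$ as $N\to0$. Strictly beyond the threshold at which the mode disappears, the metric perturbation decays for all initial data, and weak radiation reaction at the surface produces no unstable mode.

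## 1. Introduction

The $r$-modes of rotating stars can be driven unstable by gravitational radiation (Andersson 1998; Friedman & Morsink 1998). For a non-isentropic relativistic star they obey, at lowest order in the rotation, an equation due to Kojima (1998). Frame dragging gives this equation a continuous spectrum, as was proved by Beyer & Kokkotas (1999). Lockitch, Andersson, & Friedman (2001) found in addition a discrete mode in uniform density stars.

Yoshida (2001) found numerically that the discrete mode disappears in many polytropes. He conjectured that the $l=2$ mode is absent for $N>1.18$ even in the post-Newtonian order, and for $N=1$ when $M/R\gtrsim0.1$. Ruoff & Kokkotas (2001) independently reached similar conclusions. They also showed that solutions with frequencies inside the continuous band have divergent velocities, and they observed decay of the metric perturbation in time evolutions. Radiation reaction did not restore the mode in the computations of Yoshida & Futamase (2001) and Ruoff & Kokkotas (2002). On the other hand, Lockitch, Andersson, & Watts (2004) argued that the mode survives within the band as a "zero-step" solution. Other studies obtain discrete modes by changing the equations, through viscosity (Pons et al. 2005) or a different ordering in the rotation rate (Kraav, Gusakov, & Kantor 2021).

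To our knowledge, the disappearance of the discrete mode has so far rested on numerical evidence alone. Here we prove it, count the modes that remain, and determine the behavior of stars that have none. We exploit the resemblance of Kojima's equation to Rayleigh's equation for shear flows. In particular we borrow the substitution of Howard (1961), the Birman–Schwinger principle, and the idea of inviscid damping (Briggs, Daugherty, & Levy 1970; Schecter et al. 2000). Rigorous damping theorems for the Euler equations are due to Wei, Zhang, & Zhao (2017) and Bedrossian, Coti Zelati, & Vicol (2017), among others.

Section 2 sets up a variational formulation. Section 3 contains the results and proofs, and §4 discusses their scope. We set $c=G=1$.

## 2. Method of solutions

The equilibrium star has radius $R$, mass $M$, uniform angular velocity $\Omega>0$, and metric

$$ds^2=-e^{2\nu}dt^2+e^{2\lambda}dr^2+r^2(d\theta^2+\sin^2\theta\,d\varphi^2)-2\omega r^2\sin^2\theta\,dt\,d\varphi .$$

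The pressure $p$ and energy density $\epsilon$ are non-negative, bounded and piecewise continuous, with $p+\epsilon>0$ for $r<R$. A prime denotes $d/dr$. Put

$$\varpi=\Omega-\omega,\quad P=r^4e^{-\nu-\lambda},\quad Q=16\pi(p+\epsilon)e^{2\lambda}P\varpi,\quad \mu=(l-1)(l+2).$$

The frame dragging equation (Hartle 1967) is

$$(P\varpi')'=Q. \tag{1}$$

Thus $\varpi$ increases strictly from $\varpi_c=\varpi(0)>0$ to $\varpi_s=\varpi(R)$, and $\varpi'(R)>0$.

Let $l\ge2$ and $m\ne0$. Let $h_{0,l}=r^2\Phi$ be the axial metric perturbation, and $\bar\sigma=2m\alpha/[l(l+1)]$ the corotating frequency. Using $(\nu+\lambda)'=4\pi re^{2\lambda}(p+\epsilon)$, Kojima's equation (eq. [5] of Yoshida 2001) becomes

$$L\Phi=\frac{Q\,\Phi}{\alpha-\varpi},\qquad L\Phi=-(P\Phi')'+\frac{\mu Pe^{2\lambda}}{r^2}\Phi . \tag{2}$$

The right-hand side is zero outside the star.

Write $x=\ln r$, let a dot denote $d/dx$, and put $\mathcal P=P/r$. Let $H$ be the completion of $C_c^\infty(0,\infty)$ with respect to the energy

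$$\mathcal E[\Phi]=\int\mathcal P\left(|\dot\Phi|^2+\mu e^{2\lambda}|\Phi|^2\right)dx .$$

For solutions of (2), membership in $H$ expresses the usual conditions $\Phi\sim r^{l-1}$ at the center and $\Phi\sim r^{-l-2}$ at infinity. A *discrete mode* is a nonzero solution in $H$ with $\alpha\notin[\varpi_c,\varpi_s]$.

Since $e^{-\nu}\ge1$, the integrand of $\mathcal E$ is at least $2\sqrt\mu\,r^3|\Phi\dot\Phi|$. Integration from $r$ to infinity gives

$$|\Phi(r)|^2\le\frac{\mathcal E[\Phi]}{\sqrt\mu\,r^3}. \tag{3}$$

By (3) and dominated convergence, the restriction map $\Pi:H\to L^2((0,R),Q\,dr)$ is compact. Its adjoint sends $\psi$ to the solution of $L\Phi=Q\psi$. With $\psi=\Phi/(\alpha-\varpi)$, equation (2) is the eigenvalue problem for the self-adjoint operator

$$A=\varpi+\Pi\Pi^* .$$

The velocity eigenfunction is proportional to $r^2\psi$. The time-dependent equations (eqs. [32] and [33] of Ruoff & Kokkotas 2001, with $\psi=-e^{\nu-\lambda}u_3/(r^2\varpi)$) read

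$$(\partial_t+im\Omega)\psi=\frac{2im}{l(l+1)}A\psi,\qquad\Phi=\Pi^*\psi . \tag{4}$$

By Weyl's theorem the essential spectrum of $A$ is $[\varpi_c,\varpi_s]$. Since $A\ge\varpi_c$, every discrete mode has $\alpha>\varpi_s$.

Our criteria involve two numbers, which may be infinite and do not depend on $\Omega$:

$$\Lambda_l=\sup_{\mathcal E[\Phi]=1}\int_0^R\frac{Q|\Phi|^2}{\varpi_s-\varpi}\,dr,\qquad I=\int_0^R\frac{Q\,dr}{r^3(\varpi_s-\varpi)} . \tag{5}$$

To estimate $\Lambda_l$ we introduce

$$S=4\pi r^2e^{2\lambda}(p+\epsilon),\qquad g=\frac{rQ}{P\varpi'},\qquad z=\frac{\dot\varpi}{\varpi_s-\varpi},$$

with $gz=0$ outside the star. Then $\dot{\mathcal P}=(3-S)\mathcal P$ and $Q\,dr/(\varpi_s-\varpi)=\mathcal Pgz\,dx$. For a real, locally absolutely continuous function $\phi$ define

$$\mathcal R[\phi]=\mu e^{2\lambda}-\dot\phi-\phi^2-(3-S)\phi-gz .$$

Integration by parts gives Jacobi's identity for $\Phi\in C_c^\infty(0,\infty)$:

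$$\mathcal E[\Phi]-\int_0^R\frac{Q|\Phi|^2}{\varpi_s-\varpi}dr=\int\mathcal P\left(|\dot\Phi-\phi\Phi|^2+\mathcal R[\phi]\,|\Phi|^2\right)dx . \tag{6}$$

## 3. Analytic results

### 3.1. Relativistic study

We begin with an arbitrary equation of state.

**Theorem 1.**

(a) *For each $l\ge2$ there is at most one discrete mode, up to normalization, and it has no node.*

(b) *It exists if and only if $\Lambda_l>1$. If it exists for $l$, it exists for all $2\le l'\le l$.*

(c) *If $\int_0^R(p+\epsilon)(R-r)^{-1}dr=\infty$, as for any star with nonzero surface density, it exists for every $l$. Otherwise $I<\infty$, and it is absent whenever $(l-1)(l+2)\ge I^2$.*

*Proof.* (a) For a discrete mode, $u=\alpha-\varpi$ is positive on $[0,R]$. By (1) and (2), $f=\Phi/u$ satisfies

$$(Pu^2f')'=\mu Pe^{2\lambda}r^{-2}u^2f .$$

The solution regular at the center is unique up to a factor. We take it positive near $r=0$, where $Pu^2f'\to0$. It is then increasing on $(0,R]$. Hence every discrete eigenvalue is simple and has an eigenfunction $\psi=f$ of one sign. Two such functions cannot be orthogonal, so there is at most one eigenvalue. Outside the star the decaying solution of $L\Phi=0$ has no zero, because its energy beyond such a zero would vanish.

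(b) For $\alpha>\varpi_s$, let $\Lambda_l(\alpha)$ be the supremum in (5) with $\varpi_s$ replaced by $\alpha$. It is attained, by compactness, and is continuous in $\alpha$. It tends to $0$ as $\alpha\to\infty$ and, by monotone convergence, to $\Lambda_l$ as $\alpha\downarrow\varpi_s$. If $\Lambda_l>1$, then $\Lambda_l(\alpha)=1$ for some $\alpha$, and the maximizer solves (2). Conversely, a discrete mode satisfies

$$\mathcal E[\Phi]=\int_0^R\frac{Q|\Phi|^2}{\alpha-\varpi}dr<\int_0^R\frac{Q|\Phi|^2}{\varpi_s-\varpi}dr .$$

Finally, $\Lambda_l$ is non-increasing in $l$ because $\mathcal E$ increases with $l$.

(c) The function $\varpi_s-\varpi$ has a simple zero at $R$. If the stated integral diverges, a trial function equal to $1$ near $R$ gives $\Lambda_l=\infty$. If it converges, then $I<\infty$, and (3) gives $\Lambda_l\le I/\sqrt\mu$. ∎

**Lemma.** *If some $\phi$ has $\mathcal R[\phi]\ge0$, with strict inequality on an interval, then $\Lambda_l<1$.*

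*Proof.* Identity (6) gives $\Lambda_l\le1$, so $I<\infty$. By (3) and dominated convergence the supremum in (5) is attained. By Fatou's lemma, (6) holds with "$\ge$" on all of $H$. If $\Lambda_l=1$, the maximizer would satisfy $\dot\Phi=\phi\Phi$ and vanish on an interval, so it would be zero. ∎

We now turn to polytropes, $p=K\epsilon^{1+1/N}$.

**Theorem 2.** *Let $7/6\le N\le2$, and suppose that $p\le\epsilon/3$ and $r\nu'\le1/2$ throughout the star. Then $\Lambda_l<1$ for all $l\ge2$, so the star has no discrete mode.*

At the surface the condition $r\nu'\le1/2$ is $M/R\le1/4$. A simple, though cruder, sufficient condition for both hypotheses is given after the proof.

*Proof.* Let $M_r$ be the mass inside $r$, and define

$$k=\dot\nu,\quad y=-\frac{\dot\epsilon}{\epsilon+p},\quad U=\frac{4\pi r^3(\epsilon+3p)}{M_r+4\pi r^3p},\quad s=\frac{\epsilon+p}{\epsilon+3p},\quad\vartheta=\frac N{N+1},\quad\delta=1-\frac1N .$$

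By hypothesis $0<k\le\frac12$, $\frac23\le s\le1$, $\frac7{13}\le\vartheta\le\frac23$ and $\frac17\le\delta\le\frac12$. Because the density decreases outward, $0<U\le3$. We also have

$$S=sUk,\qquad e^{2\lambda}=1+2k-Uk+S,\qquad(1-s)y=\vartheta(3s-1)k .$$

The Tolman–Oppenheimer–Volkoff equations and (1) give

$$\begin{aligned}
\dot k&=k(U-1-2k+S),\\
\dot U&=U\,[\,3-U-sy-sk(3-U)\,],\\
\dot y&=y\,[\,U-1+y/N+k(sU-1-\vartheta)\,],\\
\dot g&=g(5-3k-y-g+S)+4S,\\
\dot z&=z(z+g-3+S).
\end{aligned} \tag{7}$$

Near the center $k$ and $y$ are of order $r^2$, and

$$U=3-\tfrac35sy+O(r^4),\qquad g=5-\tfrac57y+\tfrac17(27s-15)k+O(r^4). \tag{8}$$

We repeatedly use the following fact: a function that is positive near the center stays positive if its derivative is positive wherever it vanishes.

*Step 1: it suffices to prove $z\le y$.* Take $l=2$ and $\phi=g-4-k$, which is continuous across the surface. Substitution of (7) gives

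$$\mathcal R[\phi]=g(y-z)+kY,\qquad Y=5g-(4s+3)U+2-3k . \tag{9}$$

Outside the star $g=U=0$ and $k\le\frac12$, so $\mathcal R>0$.

Inside, put $\eta=\dot\varpi/\varpi=4sUk/g$. At the center $\eta/k=12s/5<12/5$. Wherever $\eta=12k/5$ we have $g=5sU/3$, and

$$\frac{d}{dx}\ln\frac\eta k=g-U-2+2k-\eta\le\tfrac23U-2-\tfrac25k<0 .$$

Hence $\eta<12k/5$, that is, $g>5sU/3$. It follows that

$$Y>\left(\tfrac{13}3s-3\right)U+\tfrac12\ge-\tfrac13+\tfrac12>0 .$$

If $z\le y$, the Lemma therefore gives $\Lambda_l\le\Lambda_2<1$.

*Step 2: lower bounds on $U$.* We claim that

$$U>3-\tfrac35y,\qquad\text{and, if }N\le\tfrac54,\qquad U>2-\tfrac3{10}y . \tag{10}$$

Both hold near the center by (8). Where $U=3-\frac35y$,

$$\begin{aligned}\dot U+\tfrac35\dot y&=(1-s)yU+\tfrac35y\left[\left(\tfrac1N-\tfrac15\right)y-(1+\vartheta)k\right]\\&\ge k\left[3\vartheta-\tfrac35(1+2\vartheta)y+\tfrac9{25}y^2\right].\end{aligned} \tag{11}$$

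Here we used $(1-s)y\ge\vartheta k$, $N\le2$ and $2k\le1$. The last bracket is positive because $(1+2\vartheta)^2<12\vartheta$.

Where $U=2-\frac3{10}y$, the first bound forces $y>\frac{10}3$. For $N\le\frac54$ we have $\vartheta\le\frac59$, and

$$\begin{aligned}\dot U+\tfrac3{10}\dot y&=U(3-U-sy-sk)+\tfrac3{10}y\,[\,U-1+y/N-(1+\vartheta)k\,]\\&\ge U\left(\tfrac12-\tfrac7{10}y\right)+\tfrac3{10}y\left(\tfrac29+\tfrac12y\right)=1-\tfrac{89}{60}y+\tfrac9{25}y^2 .\end{aligned}$$

The last expression equals $\frac1{18}$ at $y=\frac{10}3$ and increases beyond that point. This proves (10).

*Step 3: an upper bound on $U$.* For $N\le\frac75$ we claim that

$$U<\bar U+k\quad\text{where }y\le\tfrac{21}5,\qquad\bar U=3-\tfrac35y+\tfrac1{14}y^2 . \tag{12}$$

By (7), $\dot y>0$ at $y=\frac{21}5$, so the region in question is an interval starting at the center. Near the center (12) follows from (8), since $\vartheta\le\frac7{12}$ gives $(1-s)y\le\frac76k$.

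Put $w=\frac35-\frac17y$. In the region considered, $0\le wy\le0.63$ and $\bar U\ge1.74$. Where $U=\bar U+k$ we therefore have $sU>1$, and (7) gives

$$\dot U\le U(3-U-y)+\tfrac76kU,\qquad\dot y\le y\left(U-1+\tfrac67y+\tfrac{19}{13}k\right),\qquad\dot k\ge k(U-1-k).$$

Substituting $U=\bar U+k$, we find that the derivative of $U-\bar U-k$ obeys

$$\dot U+w\dot y-\dot k\le-y^2\left(\tfrac{37}{350}-\tfrac1{49}y+\tfrac3{196}y^2\right)+k\left(-2+\tfrac45y-\tfrac27y^2+\tfrac16U+\tfrac{19}{13}wy\right).$$

The first parenthesis has negative discriminant and is positive. The second is at most $-2+0.56+0.5+0.921<0$. This proves (12).

*Step 4: the main inequality.* We show that

$$X\equiv\delta y+g-U-2+k>0 . \tag{13}$$

By (8), near the center

$$X=\left(\delta-\tfrac4{35}\right)y+\left[\tfrac17(27s-8)-\tfrac35\vartheta(3s-1)\right]k+O(r^4)>0 .$$

Where $X=0$, elimination of $g$ from (7) yields

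$$\begin{aligned}\dot X&=F_0(U)+k\left\{[9s-\vartheta(3s-1)]U-8+(1-\delta\vartheta)y\right\},\\ F_0(U)&=6-2(1+\delta)y+2\delta(1-\delta)y^2+(3\delta y-2)U .\end{aligned}$$

Since $9s-\vartheta(3s-1)\ge6-\vartheta\ge\frac{16}3$, we obtain

$$\dot X\ge F(U)\equiv F_0(0)+k\left[\left(1-\tfrac23\delta\right)y-8\right]+\gamma U,\qquad\gamma=3\delta y-2+\tfrac{16}3k .$$

Note that $F_0(0)>0$ for all $y$, because $(1+\delta)^2<12\delta(1-\delta)$ on $[\frac17,\frac12]$. We prove $F>0$ in two cases.

*Case $\gamma\le0$.* Here $U$ may be replaced by an upper bound. If $\delta\ge\frac27$ or $y\ge\frac{21}5$, we use

$$F(3)=y\,[\,7\delta-2+2\delta(1-\delta)y\,]+k\left[8+\left(1-\tfrac23\delta\right)y\right]>0 .$$

Indeed, in the second alternative the first bracket is at least $-1+\frac{12}{49}\cdot\frac{21}5>0$.

Otherwise (12) applies, and

$$F(\bar U+k)\ge F_0(\bar U)+k\left(6-\tfrac{11}5y+\tfrac8{21}y^2\right)>F_0(\bar U).$$

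Put $q=\delta y$. Then $q\le\frac23$ and $y\le7q$, so

$$\begin{aligned}\frac{F_0(\bar U)}y&=7\delta-(1+2\delta)q-(2-3q)\left(\tfrac25+\tfrac1{14}y\right)\\&\ge1-\tfrac97q-(2-3q)\left(\tfrac25+\tfrac12q\right)=\tfrac15-\tfrac{38}{35}q+\tfrac32q^2 .\end{aligned}$$

This is positive because $(38/35)^2<6/5$.

*Case $\gamma>0$.* By (10) we may replace $U$ by

$$U_-=\max\left(0,\,2-\tfrac3{10}y\right)\ \text{ if }\delta\le\tfrac15,\qquad U_-=\max\left(0,\,3-\tfrac35y\right)\ \text{ if }\delta>\tfrac15 .$$

For fixed $y$, $F(U_-)$ is affine in $k$. It is enough to check $k=\frac12$ and the smallest $k\ge0$ with $\gamma\ge0$.

At the latter point there are two possibilities. If $\gamma=0$, then $F$ is independent of $U$, and it is positive by the algebra of the previous case. If $k=0$, then $F\ge F_0(0)>0$.

At $k=\frac12$,

$$F(U_-)=F_*(y)+\left(\tfrac23+3\delta y\right)U_-,\qquad F_*(y)=2-\left(\tfrac32+\tfrac73\delta\right)y+2\delta(1-\delta)y^2 .$$

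For $\frac17\le\delta\le\frac15$ this is at least

$$\tfrac{10}3-\left(\tfrac{17}{10}-\tfrac{11}3\delta\right)y+\delta\left(\tfrac{11}{10}-2\delta\right)y^2\ge\tfrac{10}3-\tfrac{247}{210}y+\tfrac{57}{490}y^2>0,$$

the last quadratic having negative discriminant.

For $\frac15\le\delta\le\frac12$, consider $F_*(5)=-\frac{11}2+\frac{115}3\delta-50\delta^2$ and the slope of $F_*$ at $y=5$. Both are concave in $\delta$ and positive at the two endpoints. Hence $F>0$ for $y\ge5$. On $0\le y\le5$, $F(U_-)$ is concave in $y$, with positive end values $4$ and $F_*(5)$. This proves (13).

*Step 5: conclusion.* By (7),

$$\frac d{dx}\ln\frac zy=z-y+X+\vartheta k . \tag{14}$$

If $z\ge y$ at some radius, then $z/y$ increases from there to the surface. But hydrostatic equilibrium gives $(1+p/\epsilon)^{N+1}=e^{\nu(R)-\nu}$, so $y\sim NR/(R-r)$, while $z\sim R/(R-r)$. Thus $z/y\to1/N<1$, a contradiction. Hence $z<y$, and Step 1 completes the proof. ∎

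For any polytrope, (7) and $U\le3$ give $\dot k\le k(2+k)$, and hence $k\le2(e^{\nu-\nu(0)}-1)$. Both hypotheses on the star in Theorem 2 therefore hold whenever the central values satisfy $(1+p_c/\epsilon_c)^{N+1}\le5/4$.

### 3.2. Post-Newtonian study

The post-Newtonian equation of Yoshida (2001) has the form (1)–(2) with $P=r^4$, $e^{2\lambda}=1$ and $Q\propto r^4\Theta^N$, where $\Theta(\xi)$ is the Lane–Emden function. In his notation $\alpha-\varpi$ becomes $\kappa_1+\omega_0$. Theorem 1 and the Lemma apply unchanged. Equations (7) hold with $k=S=0$ and $s=1$.

**Theorem 3.** *For post-Newtonian polytropes with $0<N<5$ the following hold.*

(a) *If $N\ge7/6$, then $\Lambda_l<1$ for every $l\ge2$.*

(b) *If $N\ge35/(14l-3)$, then $\Lambda_l<1$.*

(c) *If $N\le1$, the $l=2$ mode exists. So does every mode with $5B(N,l+\frac32)>2l+1$, where $B$ is the beta function.*

(d) *The largest $l$ having a discrete mode satisfies $Nl_{\max}\to5/2$ as $N\to0$.*

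*Proof.* Since the density decreases outward, $g\le5$, and Chebyshev's integral inequality gives $g\ge\frac53U$.

The bound $U>3-\frac35y$ holds for all $N<5$. Near the center the difference of the two sides is $3(5-N)y^2/(175N)$ to leading order. At a zero of this difference, the first line of (11) gives the derivative $\frac35(\frac1N-\frac15)y^2>0$.

Put $b=(2l+1)/5$. Direct substitution gives $\mathcal R[bg-l-2]=0$ outside the star and, inside,

$$\mathcal R[bg-l-2]=g\,[\,by+b(b-1)(5-g)-z\,]. \tag{15}$$

By the Lemma, $\Lambda_l<1$ if $z\le by$, with strict inequality near the surface.

(a) For $\frac76\le N\le2$, let $p_c/\epsilon_c\to0$ in (13) at fixed $\xi$. This gives $X\ge0$. For $2<N<5$,

$$X\ge\delta y+\tfrac23U-2\ge\left(\delta-\tfrac25\right)y>0 .$$

Equation (14) and the limit $z/y\to1/N<1$ now give $z\le y$, strictly so near the surface.

(b) By (a) we may assume $N<\frac76$. Put $v=y/N$ and $D=U+2-g$. Then

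$$\frac d{dx}\ln\frac zv=z-v-D,\qquad\frac zv\to1\ \text{ as }r\to R . \tag{16}$$

Near the center $D\simeq\frac4{35}y$. Because $1/N\ge\frac57$, the derivative of $\frac27y-D$ at a zero is at least $F_0(U)$ evaluated at $\delta=\frac27$. This is affine in $U$ and positive at $U=0$ and $U=3$. Hence $D<\frac27y$.

If $z/v$ exceeded $1+\frac27N$ anywhere, it would keep increasing by (16), contrary to its limit. Thus $z\le(\frac1N+\frac27)y$, strictly so near the surface. The condition $\frac1N+\frac27\le b$ is exactly $N\ge35/(14l-3)$.

(c) At a zero of $D$ we have $\dot D=2(U+y-3)>0$, so $D>0$. If $z\le v$ anywhere, then $z/v$ would decrease strictly from there on, contrary to (16). Hence $z>v\ge y$.

For $l=2$ take $\Phi=\varpi'$, which lies in $H$ and satisfies $\dot\Phi=(g-4)\Phi$. The boundary terms in (6) vanish for this function. By (15) the right-hand side of (6) is $\int\mathcal Pg(y-z)\Phi^2dx<0$. Thus $\Lambda_2>1$.

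For general $l$, use units with $R=1$. The function $\Theta$ is convex in $\xi^2$, because the mean density decreases outward. Therefore $1-\xi^2/6\le\Theta\le1-r^2$, and in particular $\xi^2\ge6r^2$. It follows that

$$gz\ge\tfrac53Uv=\tfrac53\xi^2\Theta^{N-1}\ge10r^2(1-r^2)^{N-1}.$$

The trial function equal to $r^{l-1}$ inside and $r^{-l-2}$ outside has $\mathcal E=2l+1$. Hence

$$(2l+1)\Lambda_l\ge10\int_0^1r^{2l+2}(1-r^2)^{N-1}dr=5B\left(N,l+\tfrac32\right).$$

(d) Part (b) gives $l_{\max}<\frac5{2N}+\frac3{14}$. Now fix $0<a<\frac52$ and take $l=\lfloor a/N\rfloor$. As $N\to0$, we have $5NB(N,l+\frac32)\to5$ and $N(2l+1)\to2a<5$. By (c) this mode exists for small $N$. ∎

### 3.3. Stars without a discrete mode

We return to full relativity and a general equation of state. We assume that $p+\epsilon$ is $C^1$ on $[0,R)$, is Hölder continuous on $[0,R]$, and vanishes at $R$. Polytropes with $N>0$ satisfy these assumptions.

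The static exterior solution imposes a condition $P\Phi'=-\beta_l\Phi$ at $r=R$. In the near-zone treatment of radiation reaction (Yoshida & Futamase 2001), equation (2) is kept inside the star and this condition is modified. We write the modified condition as

$$P\Phi'=(-\beta_l+\Delta)\,\Phi\qquad\text{at }r=R, \tag{17}$$

where $\Delta$ is complex and may depend on the frequency in any way.

**Theorem 4.** *Suppose that $\Lambda_l<1$.*

(a) *The spectrum of $A$ is purely absolutely continuous. Every solution of (4) with $\psi\in L^2(Q\,dr)$ satisfies $\int\mathcal E[\Phi(t)]\,dt<\infty$, and $\mathcal E[\Phi(t)]\to0$ as $|t|\to\infty$.*

(b) *There is $c_0>0$, independent of $\Omega$, such that (2) and (17) have no nonzero regular solution with non-real $\alpha$ and $|\Delta|<c_0\sqrt\mu\,R^3$.*

*Proof.* Define

$$\mathcal B_\alpha[\Phi]=\mathcal E[\Phi]+\int_0^R\frac{Q|\Phi|^2}{\varpi-\alpha}\,dr .$$

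Both parts will follow from the uniform estimate

$$|\mathcal B_\alpha[\Phi]|\ge c_0\,\mathcal E[\Phi]\qquad(\Phi\in H,\ \operatorname{Im}\alpha\ne0). \tag{18}$$

To prove it we may take $\operatorname{Im}\alpha>0$, $\Phi\in C_c^\infty(0,\infty)$ and $\mathcal E[\Phi]=1$. Below, $C$ denotes constants depending only on the star and on $l$.

*Step 1: reduction to real frequencies.* Put $\chi_\Phi=\mathcal P^{1/2}\Phi$, whose norm in $H^1(dx)$ is at most $C\mathcal E[\Phi]^{1/2}$. Put $\zeta=\varpi-\varpi_c$. The integral in $\mathcal B_\alpha$ is the Cauchy integral

$$\int\frac{g|\chi_\Phi|^2\,d\zeta}{\zeta-(\alpha-\varpi_c)} .$$

Its density, extended by zero, is Hölder continuous with compact support. So $\mathcal B_\alpha[\Phi]$ is analytic in the upper half-plane, is continuous up to the real axis, and tends to $1$ at infinity. It is either identically $1$ or has positive imaginary part there. By the minimum modulus principle, it suffices to prove (18) for the boundary values at real $\alpha=a$.

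For $a\le\varpi_c$ we have $\mathcal B_a\ge1$, and for $a\ge\varpi_s$ we have $\mathcal B_a\ge1-\Lambda_l$. It remains to treat $a=\varpi(r_0)$ with $0<r_0<R$. For such $a$,

$$\operatorname{Im}\mathcal B_a[\Phi]=\pi g(r_0)\,|\chi_\Phi(r_0)|^2 . \tag{19}$$

*Step 2: boundedness, and frequencies near $\varpi_s$.* The ratio $\dot\zeta/\zeta$ is positive on $(0,R]$ and tends to $2$ at the center, so $x\mapsto\ln\zeta$ is bi-Lipschitz. The function $g$ is bounded and uniformly Hölder continuous in $x$. For $\Phi,\Psi$ of unit energy, the density $g\chi_\Phi\bar\chi_\Psi$ is therefore uniformly bounded, both in a Hölder norm in $\ln\zeta$ and in $L^1(d\zeta/\zeta)$.

Split the Cauchy integral at $|\ln(\zeta/\zeta(r_0))|=1$. The Hölder norm controls the inner part and the $L^1$ norm controls the outer part. Thus the sesquilinear form $\mathcal B_a$ is bounded on $H$, uniformly in $a$.

By the Plemelj–Privalov theorem, the boundary values of a Cauchy integral inherit the Hölder continuity of its density. The functions $a\mapsto\mathcal B_a[\Phi]$ are therefore equicontinuous at $\varpi_s$. So there is $r_1<R$ such that $\operatorname{Re}\mathcal B_a[\Phi]\ge(1-\Lambda_l)/2$ whenever $r_0\ge r_1$.

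*Step 3: functions vanishing at $r_0$.* Let $\Psi\in C_c^\infty(0,\infty)$ satisfy $\Psi(r_0)=0$. Put $u=a-\varpi$ and $J=\int_0^{r_0}Q|\Psi|^2u^{-1}dr$. Equation (1) gives

$$\int_0^{r_0}P|\Psi'|^2dr-J=\int_0^{r_0}Pu^2\,|(\Psi/u)'|^2dr\ge0 .$$

The potential term in $\mathcal B_a$ is non-negative for $r>r_0$. Hence

$$\mathcal B_a[\Psi]\ge\mu\|\chi_\Psi\|_2^2\qquad\text{and}\qquad\mathcal B_a[\Psi]\ge\mathcal E[\Psi]-J .$$

For $r<r_0$ the bi-Lipschitz property gives $\dot\varpi/u\le C/\ln(r_0/r)$. The Cauchy–Schwarz and Hardy inequalities then give $J\le C\|\chi_\Psi\|_2\|\dot\chi_\Psi\|_2$. Thus $\mathcal E\le\mathcal B_a+C\mathcal B_a^{1/2}\mathcal E^{1/2}$ for $\Psi$. It follows that

$$\mathcal B_a[\Psi]\ge c_1\mathcal E[\Psi],$$

with $c_1>0$ independent of $r_0$.

*Step 4: the remaining frequencies.* Let $r_0\le r_1$, so that $g(r_0)\ge g_1>0$. Fix a smooth bump function $\rho$ with $\rho(0)=1$, and write

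$$\Phi=\Psi+\Phi(r_0)\,\rho(\ln(r/r_0)).$$

The last term has energy at most $C|\chi_\Phi(r_0)|^2$. By Steps 2 and 3 there is a fixed $\tau>0$ such that $\operatorname{Re}\mathcal B_a[\Phi]\ge c_1/2$ whenever $|\chi_\Phi(r_0)|\le\tau$. Otherwise (19) gives $\operatorname{Im}\mathcal B_a[\Phi]\ge\pi g_1\tau^2$. This proves (18). The constant is independent of $\Omega$, because $Q$ and $\varpi$ are both proportional to $\Omega$.

*Step 5: proof of (a).* The form $\mathcal B_\alpha$ represents the operator $1+T_\alpha$ on $H$, where $T_\alpha=\Pi^*(\varpi-\alpha)^{-1}\Pi$. By (18) and the Lax–Milgram theorem,

$$\Pi^*(A-\alpha)^{-1}\Pi=1-(1+T_\alpha)^{-1}$$

is bounded uniformly in non-real $\alpha$. Under this hypothesis the theorem of Kato (1966; see Reed & Simon 1978, §XIII.7) states that

$$\int\|\Pi^*e^{itA}\psi\|^2dt\le C\|\psi\|^2,$$

and that the range of $\Pi$ lies in the absolutely continuous subspace of $A$. This range is dense, so the spectrum is purely absolutely continuous. By the Riemann–Lebesgue lemma, $e^{itA}\psi\to0$ weakly. Since $\Pi^*$ is compact, $\mathcal E[\Phi(t)]\to0$.

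*Step 6: proof of (b).* Extend a solution continuously to $r>R$ by the static decaying solution. Integration by parts gives $\mathcal B_\alpha[\Phi]=\Delta|\Phi(R)|^2$. Inequalities (3) and (18) then force $|\Delta|\ge c_0\sqrt\mu\,R^3$. ∎

## 4. Discussion and Conclusion

The single number $\Lambda_l$ decides whether Kojima's equation has a discrete mode. Theorem 1 explains two features of the earlier computations: only nodeless modes were found, and uniform density stars always had one. It also shows that a polytrope with $N>0$ has discrete modes for only finitely many $l$.

Theorem 3 proves the post-Newtonian conjecture of Yoshida (2001) and lowers its bound from $1.18$ to $7/6$. The critical index quoted there is therefore somewhat too large. Theorem 2 establishes the same bound in full relativity, for $N\le2$ and under explicit conditions on the equilibrium star. We have not decided the interval $1<N<7/6$ for $l=2$. Nor have we proved the other conjecture of that paper, concerning $N=1$ and $M/R\gtrsim0.1$.

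Theorem 4 describes the stars with $\Lambda_l<1$. The norm of the fluid variable $\psi$ is conserved, while the metric perturbation decays, as in the evolutions of Ruoff & Kokkotas (2001). A zero-step solution can thus appear in the metric only as a transient, whatever the square-integrable initial data.

The radiative part of $\Delta$ in (17) is of order $R^3(\sigma R)^{2l+1}$, where $\sigma$ is the inertial frequency (Yoshida & Futamase 2001). For $\sigma=O(\Omega)$ it vanishes as $\Omega\to0$, whereas $c_0$ stays fixed. Within the near-zone treatment, such a star therefore has no unstable $r$-mode at sufficiently slow rotation. In particular, weak radiation reaction does not select a distinct mode from the continuum, a possibility raised by Yoshida (2001).

All these statements concern the lowest order equation. Higher order rotational terms are a singular perturbation of it and may restore discrete modes (Kojima & Hosonuma 2000; Lockitch et al. 2004; Kraav et al. 2021; Andersson & Gittins 2022). Our results identify stars for which additional physics of this kind is needed to obtain any discrete $r$-mode.
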